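# Positive harmonic functions for all finitely supported random walks on lamplighter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brofferio and Woess determined the minimal harmonic functions of semi-isotropic random walks on $\mathbb Z_q\wr\mathbb Z$ and on Diestel–Leader graphs. We determine them for every irreducible finitely supported random walk on $F\wr\mathbb Z$, where $F$ is any nontrivial finite group. No isotropy, symmetry or drift condition is imposed. The main step is a uniform boundary Harnack inequality.

## 1. Results

Let $F$ be a finite group of order $q\ge2$. Elements of $\Gamma=F\wr\mathbb Z$ are pairs $x=(\eta,k)$, where $\eta:\mathbb Z\to F$ is a finitely supported lamp configuration and $\pi(x)=k$ is the position. The product is $(\eta,k)(\eta',k')=(\eta\,\eta'(\cdot-k),k+k')$.

Let $\mu$ be a finitely supported probability measure whose support generates $\Gamma$ as a semigroup. It is *centred* if $\sum_g\mu(g)\pi(g)=0$. A function $h$ is *harmonic* if $h=Ph$, where $Ph(x)=\sum_g\mu(g)h(xg)$. A positive harmonic function is *minimal* if $h(e)=1$ and every harmonic function between $0$ and $h$ is a multiple of $h$. The *$h$-process* moves from $x$ to $xg$ with probability $\mu(g)h(xg)/h(x)$.

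Let $\partial^+$ be the set of configurations $\xi:\mathbb Z\to F$ with support bounded below. Configurations converge to $\xi\in\partial^+$ if they eventually agree with $\xi$ on each half-line $(-\infty,m]$. We write $(\eta_n,k_n)\to\xi$ if $\eta_n\to\xi$ and $k_n\to+\infty$. Define $\partial^-$ by reflection. Each of $\partial^\pm$ is a copy of the punctured boundary $\partial^*\mathbb T_q$ of the tree of degree $q+1$.

### Previous results

Woess [W] found the minimal harmonic functions of simple random walk with drift on the Diestel–Leader graph $\mathsf{DL}(q,r)$, and of the switch–walk–switch walk. The graph $\mathsf{DL}(q,q)$ is one particular Cayley graph of $\mathbb Z_q\wr\mathbb Z$. Brofferio and Woess [BW1] found the full Martin compactification of simple random walk with drift on $\mathsf{DL}(q,r)$.

The most general classification I know of is [BW2]. It treats *semi-isotropic* walks, whose transition probabilities depend only on the distances travelled up and down in the two trees. It assumes either a moment of order $2+\varepsilon$ and zero drift, or an exponential moment condition.

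All these classifications use the fact that each minimal harmonic function factors through one of the two trees. Woess [W, §2] notes that his method cannot handle even the standard "walk or switch" generators.

For general measures, the results I know of concern bounded harmonic functions [KV, K, LP, G] or harmonic functions of minimal growth [BDKY]. The Poisson boundary describes the minimal Martin boundary only up to a null set of harmonic measure. For centred walks it is a single point.

### New results

**Theorem A.** *Let $F$ and $\mu$ be as above.*

1. *For every $\xi\in\partial^+\sqcup\partial^-$ there is exactly one positive harmonic function $h_\xi$ with $h_\xi(e)=1$ whose process converges almost surely to $\xi$. The map $\xi\mapsto h_\xi(x)$ is continuous for each $x$.*
2. *If $\mu$ is not centred, the minimal harmonic functions are exactly the $h_\xi$. If $\mu$ is centred, they are exactly the $h_\xi$ and the constant $1$.*

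In particular, this settles simple random walk for every finite generating set of $\Gamma$.

The theorem also classifies positive eigenfunctions. Put $\varphi(\beta)=\sum_g\mu(g)e^{\beta\pi(g)}$, and apply it to $\lambda^{-1}e^{\beta\pi}\mu$, where $\varphi(\beta)=\lambda$. For $\lambda>\min\varphi$, the minimal solutions of $Ph=\lambda h$ are parametrised by $\partial^+\sqcup\partial^-$. For $\lambda=\min\varphi$ there is exactly one more, namely $e^{\beta\pi}$.

A vertex of $\mathsf{DL}(q,r)$ consists of a position $k$, a finitely supported $\mathbb Z_q$-configuration on $(-\infty,k]$, and a finitely supported $\mathbb Z_r$-configuration on $(k,\infty)$. Keeping only one of the two configurations gives the projections to $\mathbb T_q$ and $\mathbb T_r$. The group $\Lambda=(\mathbb Z_q\times\mathbb Z_r)\wr\mathbb Z$ acts transitively, by translating and adding configurations. Every semi-isotropic walk is $\Lambda$-invariant.

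**Theorem B.** *Consider an irreducible, $\Lambda$-invariant walk of bounded range on $\mathsf{DL}(q,r)$. Its minimal harmonic functions consist of one function for each point of $\partial^*\mathbb T_q\sqcup\partial^*\mathbb T_r$, lifted from the corresponding tree, together with the constant $1$ if and only if the drift is zero.*

Both theorems assume bounded range. They contain the bounded-range case of the classification in [BW2], but not its infinite-range cases. We do not describe the non-minimal part of the Martin boundary.

**Factorisation through the trees fails in general.** Let $\mu$ be uniform on the standard generators $t,t^{-1},a$ of $\mathbb Z_2\wr\mathbb Z$. Suppose that a harmonic function $h(x)$ never depends on lamps to the right of $\pi(x)+m$. The identity
$$h(xt)=3h(x)-h(xt^{-1})-h(xa)$$
gives the same property with $m-1$ in place of $m$. By induction, $h$ depends only on the position. Hence, for this walk, no $h_\xi$ factors through either tree.

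**Method.** Deducing uniqueness from a boundary Harnack inequality is Ancona's scheme [A]. We prove the inequality (Theorem 9) by cutting and regluing paths. For centred walks, two paths may be separable only at very different scales. We overcome this by averaging over the location of the cut.

We use two standard facts of Martin boundary theory [D]. Every positive harmonic function is a mixture of minimal ones, and its process is the corresponding mixture of their processes. For minimal $h$, shift-invariant events of the $h$-process have probability $0$ or $1$, independently of the starting point.

## 2. Paths

Put $Q=(I+P)/2$. Replacing $P$ by $Q^n$ does not change the positive harmonic functions. Indeed, a minimal $Q^n$-harmonic function satisfies $Qh\le2^{n-1}h$. So $Qh$ is a multiple of $h$, and the multiplier must be $1$. The replacement also preserves centring and the limits of $h$-processes, since it only samples them at times with bounded gaps.

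We may therefore assume that $\operatorname{supp}\mu$ contains the translations $t^{\pm1}=(\mathbf 1,\pm1)$ and the group $F_0$ of lamps at site $0$. Split $\mu$ into finitely many weighted *letters*. There are $q$ *stars*, one for each element of $F_0$, all with the same small weight. Ordinary letters carry the remaining mass.

A *path* $\gamma$ is a starting site $S_0\in\mathbb Z$ together with a word in these letters. Its positions are $S_0,S_1,\dots$. Its weight $p(\gamma)$ is the product of the weights of its letters. The weight of a set of paths is the sum of their weights. We use the following terms.

- The *effect* of a path is the configuration it produces from the trivial one. Effects multiply pointwise under concatenation.
- A step *touches* the sites of the smallest interval containing its two positions and all lamps it changes. Let $R\ge1$ bound the diameters of these intervals.
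- The *range* of a path consists of $S_0$ and all touched sites. It is an interval.
- A path *refreshes* $j$ if it uses a star at position $j$.
- A *sweep* of an interval is a path of stars and letters $t^{\pm1}$ that stays in the interval and refreshes all of it. We take its length to be at most a constant times the size of the interval.

Positive constants $c,C$ depend only on $\mu$ unless otherwise indicated. Two elementary facts will be used repeatedly.

**(R)** Fix everything about a path except the values of its stars. Its effects at refreshed sites are then independent and uniform, and its other effects are determined. This remains true after multiplying on either side by fixed configurations. In particular, inserting a sweep lets us prescribe the total effect on the swept interval.

**(K)** Suppose the walk is killed by some rule, and from each position in a set $V$ it is killed within $C$ steps with probability at least $c$. Then its number of visits to $V$ has an exponential tail, with constants depending only on $c,C$. For example, the paths from a given site that never touch $j$ and end within distance $R$ of $j$ have bounded total weight.

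Reversing time and reflecting $\mathbb Z$ gives paths in another alphabet of the same kind, with the same drift. This is the symmetry between left and right used below.

## 3. Two constructions for centred walks

In this section $\mu$ is centred. A *passage* from $i$ to $j$ is a path stopped at its first visit to $j$. The gambler's ruin estimates give the following, together with their mirror images.

**(G1)** For $\alpha\le i\le j$, passages from $i$ to $j$ with range in $[\alpha,j]$ have weight at least $c(i-\alpha+1)/(j-\alpha+1)$.

**(G2)** The walk from $i\in[\alpha,j]$ reaches $[j,\infty)$ before $(-\infty,\alpha)$ with probability at most $C(i-\alpha+1)/(j-\alpha+1)$.

**(G3)** From a position within $R$ of $j$, the probability of reaching distance $s$ from $j$ before refreshing $j$ is at most $C/s$.

The first two follow from optional stopping, using letters $t$ near the endpoints for (G1). For (G3), by (K) the expected number of visits to $[j-R,j+R]$ before refreshing $j$ is bounded. Apply (G2) after each such visit.

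A *crossing* from $\alpha$ to $\beta\ne\alpha$ is a path whose range is the interval between them and whose intermediate positions lie strictly between them. Crossings have total weight comparable to $|\beta-\alpha|^{-1}$.

A *full loop from $\alpha$ over $\beta$* consists of a crossing to $\beta$, a star, a crossing back, and a star. It is required to refresh the whole interval.

**Lemma 1.** *Full loops from $\alpha$ over $\beta$ have weight at least $c|\beta-\alpha|^{-2}$.*

*Proof.* Choose a crossing of $[0,n]$, in either direction, with probability proportional to its weight. By (G2) and (G3), it fails to refresh $j$ with probability at most $Cn/(j(n-j))$. For two independent crossings, the expected number of sites of $[K,n-K]$ refreshed by neither is therefore at most $C/K$. Fix $K$ so that this is at most $1/2$.

Take $\alpha<\beta$ and apply this to an upward and a downward crossing of $[\alpha+1,\beta-1]$. To the upward one, prepend $t(*t)^Kt^{-K}$ and append $t$, where $*$ denotes a star. Add the mirror words to the downward one. With stars at the two endpoints we obtain full loops, at a bounded loss of weight. Intervals of bounded length are immediate. ∎

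For a finite path define
$$\rho(x)=\max_{n\le n'}\min\{S_n-x,\ x-S_{n'}\}.$$
Thus $\rho(x)\ge s$ means that the path goes from $[x+s,\infty)$ down to $(-\infty,x-s]$. The function $\rho$ is $1$-Lipschitz, and it can only increase when the path is extended at either end.

**Lemma 2.** *There are integers $B\ge4$, $r_0\ge8$ and a number $\delta_0>0$ with the following property. For $r\ge r_0$, consider the passages from $r$ to $Br$, with range in $[1,Br]$, such that every site $j\in[r/2,Br/2]$ is refreshed and satisfies $\rho(j)\ge\delta_0j$. Their weight is at least $B^{-5/4}$.*

*Proof.* Start Brownian motion at $1$ and stop it at $3B/4$. With probability at least $1/(12B)$ it visits $1/4$ and stays above $1/8$.

On this event, almost surely $\rho>0$ throughout $[1/2,B/2]$. Otherwise, on the trip from $1/4$ to $3B/4$, the path would stay weakly below some level until a certain time and weakly above it afterwards. That time would be a point of increase. Brownian motion almost surely has no such points, by the theorem of Dvoretzky, Erdős and Kakutani [DEK].

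Compactness and Donsker's theorem now give $\delta_0=\delta_0(B)\in(0,1/4)$ such that the following holds for all large $r$. With probability at least $1/(14B)$, the walk from $r$, stopped on reaching $[3Br/4,\infty)$, stays above $r/9$ and satisfies $\rho\ge\delta_0Br$ on $[r/2,Br/2]$.

Such a path passes each $j\in[r/2,Br/2]$ downwards and later upwards, each time continuing to distance $\delta_0Br$. By (G3), the probability of doing so without refreshing $j$ is $O_B(r^{-2})$. After a union bound over $j$, paths of weight at least $1/(15B)$ remain, for large $r$.

Complete them to passages to $Br$ using (G1). This costs a factor $c_1$ independent of $B$. Choose $B$ with $c_1/(15B)\ge B^{-5/4}$. ∎

## 4. The middle of a bridge

Here the drift is arbitrary. *Bridge data* consist of:

- an interval $I=[\alpha,N]$, where $\alpha=-\infty$ is allowed;
- sites $i<i'$ in $I$, with $i'\ge N-R$;
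- a configuration $\eta$ with finite support in $I$.

Let $\Delta\ge0$ be such that $\eta$ is trivial to the left of $i-\Delta$. The data are *confined* if $\alpha\ge i-R$. In that case we take $\Delta=R$.

Let $\Omega$ be the set of *bridges*, that is, paths from $i$ to $i'$ with range in $I$ and effect $\eta$. Its weight $Z=p(\Omega)$ is positive by (R) and finite by (K). Put $\mathbf P=p/Z$ on $\Omega$.

Fix $i<k<i'$. The *middle* of a bridge runs from the first step touching $k$ to the last one, inclusive. It is preceded by the *head*, whose range lies to the left of $k$. It is followed by the *tail*, whose range lies to the right of $k$. The middle starts and ends within $R$ of $k$, and its range $[a,b]$ satisfies $a<k<b$.

Fix an integer $M$, to be chosen later in terms of $\mu$. A site of $[a,b]$ is *thin* if at most $M$ steps of the middle touch it. Let $T$ be the number of thin sites.

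**Lemma 3.** *For all bridge data, all $k$ and all $J\ge1$, we have $\mathbf P(T>J)\le C_{M,\Delta}/J$.*

*Proof.* Let $T^-$ count the thin sites to the left of $k$, listed as $j_1>j_2>\cdots$. For $R<m\le J-R$, put
$$A_m=\{T^-\ge J,\ j_m\notin[i-\Delta,i)\}.$$
We claim that
$$\mathbf P(A_m)\le C_M\,\mathbf P(|T^--m|\le R+1).\tag{1}$$

Take a bridge in $A_m$ and put $j=j_m$. Then $[j-R,j+R]\subset I\cap(-\infty,k)$. Remove the at most $M$ steps of the middle that touch $j$. At most $M+1$ pieces remain, each entirely to the left or entirely to the right of $j$. The first and last pieces are on the right.

Join the right pieces, in their original order, by bounded paths in $[j,j+R]$ that visit $j$. Include a sweep of $[j,j+R]$ in one of these joins. This is the new middle. For the left pieces there are two cases.

*Some step of the head touches $j$.* Immediately after the last such step, insert a loop. It runs through the left pieces in their original order and then sweeps $[j-R,j]$. Its joins are bounded paths in $[j-R,j+R]$ that visit $j$. The rest of the head lies to the right of $j$. Hence every site outside $[j-R,j+R]$ undergoes the same changes as before, in the same order.

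*No step of the head touches $j$.* Then $j<i$, so $j<i-\Delta$. Delete the left pieces. The effect to the left of $j$ is now trivial, as required.

In both cases, choose the stars of the sweeps so that the total effect is $\eta$. We obtain a bridge whose middle has leftmost site $j$. The numbers of touches by the middle to the right of $j+R$ are unchanged. So the new bridge satisfies $|T^--m|\le R+1$.

The new bridge determines $j$. Its middle and the inserted loop each touch $j$ boundedly often, and no later step of the head touches $j$. Thus all pieces and joins can be located from a bounded amount of extra information. Only boundedly many steps were added or removed, apart from the pieces deleted in the second case. The possible values of each deleted piece have bounded total weight, by (K). This proves (1).

A bridge with $T^-\ge J$ belongs to at least $J-2R-\Delta$ of the sets $A_m$. Summing (1) over $m$ gives
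$$(J-2R-\Delta)\,\mathbf P(T^-\ge J)\le C_M(2R+3).$$

Thin sites to the right of $k$ are treated symmetrically, moving pieces into the tail. There $j\le N-R\le i'$, so the tail always touches $j$. ∎

## 5. Upper and lower bounds in the centred case

Throughout this section $\mu$ is centred. Write
$$d=k-a,\qquad D=b-k,\qquad \mathfrak m(d,D)=\frac{dD}{(d+D)^3}.$$

**Lemma 4.** *If $M$ is large enough in terms of $\mu$, the following holds. Consider the paths that start and end within $R$ of $k$, have range $[a,b]$, have at most $J$ thin sites, and have a prescribed effect. Their weight is at most $C_J\,q^{-(b-a)}\,\mathfrak m(d,D)$.*

*Proof.* Let $U$ be the set of sites of $(a,b)\setminus\{k\}$ that are neither thin nor refreshed. By (R), we may drop the condition on the effect if we multiply the weight of each path by $q^{J+3-(b-a)+|U|}$. Since $q^{|U|}\le\sum_{A\subset U}q^{|A|}$, it suffices to prove
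$$\sum_{A\subset(a,b)\setminus\{k\}}q^{|A|}W(A)\le C\,\mathfrak m(d,D).\tag{2}$$
Here $W(A)$ is the weight of the paths that start and end within $R$ of $k$, have range $[a,b]$, and satisfy $A\subset U$.

Fix $A$. Let $V$ be the $R$-neighbourhood of $A\cup\{a,b\}$, and let $X(\gamma)$ count the visits of $\gamma$ to $V$. Paths counted by $W(A)$ have $X\ge M|A|/(R+1)$.

Kill the walk when it refreshes a site of $A$ or touches a site outside $[a,b]$. By (K), there is $\lambda>0$, depending only on $\mu$, such that
$$\sum_\gamma p(\gamma)e^{\lambda X(\gamma)}\le C.\tag{3}$$
The sum is over surviving paths from any given site that end in $V$.

The points of $A\cup\{a,b\}$ divide $[a,b]$ into gaps. The central gap $[k-d',k+D']$ contains $k$. The other gaps have lengths $w_1,\dots,w_{|A|}$. A *traversal* of a gap of length $w>4R$ is a subpath from the $R$-neighbourhood of one endpoint to that of the other, with intermediate positions strictly between these neighbourhoods. Traversals have total weight at most $C/w$, by (G2). Shorter gaps may be ignored, since for them $1\le C/w$.

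Our path visits the $R$-neighbourhoods of both $a$ and $b$. Fix which comes first. We can then select, in a prescribed order, two traversals of every noncentral gap of length greater than $4R$.

Now put $w=d'+D'$ and suppose $w>4R$. Consider the initial segment, up to the first visit to $V$. Its possible values have weight at most $CD'/w$ if it ends on the left side of the central gap, and at most $Cd'/w$ if it ends on the right. By time reversal, the same bounds hold for the final segment after the last visit to $V$, according to the side where it starts.

Between these segments, the central gap is traversed at least once. It is traversed at least twice if the two sides coincide. The two segments and these traversals therefore contribute at most
$$C\left(\frac{d'D'}{w^3}+\frac{d'^2+D'^2}{w^4}\right)\le C\,\mathfrak m(d',D').$$
For $w\le4R$, the two segments have bounded weight and the same bound holds.

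At most $2|A|+4$ pieces remain. They end in $V$ and contain all visits to $V$. Applying (3) to each gives
$$q^{|A|}W(A)\le C\,\epsilon^{|A|}\,\mathfrak m(d',D')\prod_lw_l^{-2},\qquad \epsilon=Ce^{-\lambda M/(R+1)}.$$

We have $\sum_{w+w'=n}(ww')^{-2}\le14n^{-2}$, summing over positive integers. Choose $M$ so that $14\epsilon\le1/2$. Summing over all $A$ with given $d',D'$ bounds the left side of (2) by
$$C\sum_{d'\le d}\ \sum_{D'\le D}\frac{\mathfrak m(d',D')}{(1+d-d')^2(1+D-D')^2}.$$

It remains to apply the following inequality in each variable:
$$\sum_{D'\le D}\frac{\mathfrak m(d,D')}{(1+D-D')^2}\le C\,\mathfrak m(d,D).$$
To check it, note that $\mathfrak m(d,D')\le8\mathfrak m(d,D)$ if $D\le d$ or $D'\ge D/2$. If $D>d$, the terms with $D'<D/2$ sum to at most
$$4D^{-2}\sum_{D'\ge1}\frac d{(d+D')^2}\le4D^{-2}\le32\,\mathfrak m(d,D).\qquad∎$$

Fix this $M$ in the centred case. For $a<k<b$ in $I$, define:

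- a *prefix at $a$*: a path from $i$ to $a$, with range in $I\cap(-\infty,k)$, whose effect agrees with $\eta$ on $(-\infty,a)$;
- a *suffix at $b$*: a path from $b$ to $i'$, with range in $I\cap(k,\infty)$, whose effect agrees with $\eta$ on $(b,\infty)$.

Put
$$f_k(a)=q^a\,p(\text{prefixes at }a),\qquad g_k(b)=q^{-b}\,p(\text{suffixes at }b).$$

**Lemma 5.** *Let $W_J(a,b)$ be the weight of the bridges with $T\le J$ whose middle has range $[a,b]$. Then*
$$W_J(a,b)\le C_J\,d\,q^a\,g_k(b)\,(b-a)^{-3}.\tag{4}$$
*For confined data, also*
$$W_J(a,b)\le C_J\,f_k(a)\,g_k(b)\,(b-a)^{-3}.\tag{5}$$

*Proof.* The head alone must produce $\eta$ on $(-\infty,a)$. Such heads have weight at most $C$, by (K).

For confined data we have $i\le a+R$. Cut the head at its last position below $a+2R$. The later steps touch no site to the left of $a$, and their possible values have weight at most $C/d$, by (G2) and (K). The earlier part ends within $2R$ of $a$, so it becomes a prefix at $a$ after boundedly many letters $t^{\pm1}$ are appended. Hence the heads have weight at most $Cq^{-a}f_k(a)/d$.

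Since $i'\ge b-R$ for all bridge data, the symmetric argument always bounds the weight of the tails by $Cq^bg_k(b)/D$. The head and tail determine the effect of the middle. Apply Lemma 4. ∎

For integers $u,v\ge0$, set
$$\Phi_k(u)=\sum_{2^u\le k-a<2^{u+1}}f_k(a),\qquad \Psi_k(v)=\sum_{2^v\le b-k<2^{v+1}}g_k(b),$$
$$w_k(u,v)=\frac{\Phi_k(u)\Psi_k(v)}{2^{3\max(u,v)}\,Z}.$$
Lemma 3 and (5) give, for confined data,
$$\sum_{u,v}w_k(u,v)\ge c.\tag{6}$$

Write $\ell=2^{\min(u,v)}$ and $L=2^{\max(u,v)}$. Put $\varepsilon=1$ if $u\le v$, and $\varepsilon=-1$ otherwise. For a sufficiently small constant $\delta>0$, define the event
$$E_k(u,v)=\{\rho(k)\le2\ell,\ \text{ and }\ \rho(k+\varepsilon j)\ge\delta(\ell+j)\text{ for all integers }0\le j\le L/2\}.$$

**Lemma 6.** *For all bridge data,*
$$w_k(u,v)\le C\,2^{-3|u-v|/4}\,\mathbf P(E_k(u,v)).$$

*Proof.* The construction does not use the endpoints of $I$, so by symmetry we may assume $u\le v$. Fix $a,b$ with $\ell\le d<2\ell$ and $L\le D<2L$.

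We construct a family of *connectors* from $a$ to $b$. Each has range $[a,b]$ and refreshes all of it. The family is closed under changing the values of stars, and it has three further properties.

1. Its weight is at least $cL^{-3}(L/\ell)^{3/4}$.
2. Every concatenation of a prefix, a connector and a suffix satisfies the conditions defining $E_k(u,v)$.
3. Given $k,u,v$, the concatenation determines $a$, $b$ and its three parts.

By (R), for each prefix and suffix, a proportion $q^{-(b-a+1)}$ of the connectors gives total effect $\eta$. Thus these properties imply
$$Z\,\mathbf P(E_k(u,v))\ge c\,\Phi_k(u)\Psi_k(v)\,L^{-3}(L/\ell)^{3/4},$$
which is the assertion.

In any such concatenation, a descent from above $k$ to below $k$ lies within the connector. So $\rho(k)\le d<2\ell$ automatically. Put $r=r_0\ell$, with $r_0$ and $B$ from Lemma 2.

*Case $L<2Br$.* Use a full loop from $a$ over $b$, followed by a crossing to $b$. These paths have weight at least $cL^{-3}$, and $L/\ell$ is bounded. This proves property 1. For $0\le j\le L/2$,
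$$\rho(k+j)\ge\min(D-j,d+j)\ge(\ell+j)/3,$$
which proves property 2.

For property 3, $a$ is the lowest position after the first visit above $k$, and $b$ is the highest position before the last visit below $k$. The connector starts at the last visit to $a$ before the first visit above $k$. Its three crossings then determine its end.

*Case $L\ge2Br$.* Let $L'=B^mr$, where $m\ge1$ is maximal with $L'\le L/2$. Concatenate the following paths.

- (i) A full loop from $a$ over some $a'\in[k+r,k+2r)$.
- (ii) A crossing from $a$ to $k+r$.
- (iii) The passages of Lemma 2, translated by $k$, at scales $r,Br,\dots,B^{m-1}r$. These lead to $k+L'$.
- (iv) A passage to $b$ with range in $(k+L'/4,b]$.
- (v) A full loop from $b$ over some $b'\in(k+L'/8,k+L'/4]$.

Parts (i), (iii) and (v) together refresh $[a,b]$. Each part ends at a time that can be recognised by reading the word from the left. So the parts are uniquely determined and their weights multiply. Summing over $a'$ and $b'$, the total weight is at least
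$$c\cdot\ell^{-1}\cdot\ell^{-1}\cdot(\ell/L)^{5/4}\cdot1\cdot L^{-1}=cL^{-3}(L/\ell)^{3/4}.$$

The required lower bound on $\rho(k+j)$ comes from (i) for $j\le r/2$, from (iii) for $r/2\le j\le L'/2$, and from (v) for $L'/2\le j\le L/2$. The last range uses $L'>L/(2B)$.

Finally, $a$ and the start of the connector are recovered as in the first case. The site $b$ is the highest position between the first visit to $k+L'$ and the next visit to $(-\infty,k+L'/4]$. Reading off (i)–(v) then determines the end of the connector. ∎

The next lemma is deterministic. It says that a path can have very unequal scales at only a few cuts.

**Lemma 7.** *Fix a bridge and $s\in\mathbb Z$.*

1. *For each $k$, at most $C$ of the events $E_k(u,v)$ with $v-u=s$ occur.*
2. *At most $C_K\,n\,2^{-|s|}$ of the events $E_k(u,v)$ with $n\le k\le2n$, $v-u=s$ and $L\le Kn$ occur.*

*Proof.* On $E_k(u,v)$ we have $\delta\ell\le\rho(k)\le2\ell$. This proves the first assertion.

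For the second, let each event that occurs spread a unit charge evenly over the sites
$$z=k+\varepsilon j,\qquad \lfloor L/4\rfloor\le j\le L/2.$$
Each such site receives at most $4/L$ and satisfies $\delta L/4\le\rho(z)\le3L$. So only boundedly many values of $L$ can charge a given $z$.

Fix $z$ and $L$. If both $k$ and $k'$ charge $z$, with $k'$ nearer to $z$, then
$$\delta|k-k'|\le\rho(k')\le2\ell.$$
There are therefore at most $C\ell$ such cuts. The total charge at $z$ is at most $C\ell/L=C2^{-|s|}$. At most $C_Kn$ sites are charged. ∎

## 6. Tightness and the boundary Harnack inequality

**Lemma 8.** *If $\mu$ is not centred, the length $b-a$ of the range of the middle is tight, uniformly over all $k$ and all bridge data with a given $\Delta$. If $\mu$ is centred, it is tight uniformly over all bridge data with given $i,k,\Delta$.*

*Proof.* By Lemma 3, it suffices to work on $\{T\le J\}$ for fixed $J$.

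Suppose $\mu$ is not centred. A middle with $b-a=n$ and $T\le J$ has at least $M(n-J)/(R+1)$ steps, and its displacement is at most $2R$. By the exponential large deviation bound, these middles have weight at most $C\theta^{M(n-J)/(R+1)}$, where $\theta<1$ depends only on $\mu$.

For any head and tail admitting such a middle, there is another admissible middle with at most $Cn$ steps. To obtain it, keep the first and last steps and sweep $[a,b]$ between them. Its weight is at least $c^n$, with $c$ independent of $M$. Choose $M$ so that $\theta^{M/(R+1)}\le c/2$. Conditioning on the head and tail gives
$$\mathbf P(T\le J,\ b-a=n)\le C_J2^{-n}.$$

Suppose $\mu$ is centred. A sweep shows that $\Phi_k(0)=f_k(k-1)$ is bounded below in terms of $i,k,\Delta$. Lemma 6 with $u=0$ gives $\Psi_k(v)\le C_{i,k,\Delta}\,2^{9v/4}Z$. By (4),
$$\mathbf P(T\le J,\ k-a=d,\ 2^v\le b-k<2^{v+1})\le C_{J,i,k,\Delta}\;d\,q^{-d}\,2^{-3v/4}.$$
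This is summable in $d$ and $v$. ∎

**Theorem 9 (boundary Harnack inequality).** *There are constants $C,n_0$, depending only on $\mu$, with the following property. Let $n\ge n_0$. For $\sigma,\tau\in\{1,2\}$, let $([\alpha_\sigma,N],i_\sigma,i'_\tau,\eta_{\sigma\tau})$ be confined bridge data, with weights $Z_{\sigma\tau}$. Suppose that*

- *$-n\le\alpha_\sigma\le i_\sigma<n$ and $i'_\tau>2n$;*
- *the restriction of $\eta_{\sigma\tau}$ to $(-\infty,2n]$ does not depend on $\tau$;*
- *its restriction to $[n,\infty)$ does not depend on $\sigma$.*

*Then $Z_{11}Z_{22}\le C\,Z_{12}Z_{21}$.*

*Proof.* For $k\in[n,2n]$, the prefixes depend only on $\sigma$ and the suffixes only on $\tau$.

*Noncentred case.* By Lemma 8, there is a constant $n_1$ such that the range of the middle lies in $[k-n_1,k+n_1]$ with probability at least $1/2$. For large $n$, choose $k$ so that this interval lies in $[n,2n]$. Define prefixes and suffixes as in Section 5. Then, up to constant factors,
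$$Z_{\sigma\tau}\asymp p(\text{prefixes at }k-n_1)\;p(\text{suffixes at }k+n_1).$$
For the upper bound, extend the head and tail by boundedly many letters $t^{\pm1}$, and note that the middles in this interval have bounded total weight. For the lower bound, join a prefix to a suffix by a sweep. The first visit to $k$ locates the join. The factorisation proves the inequality.

*Centred case.* Let $w_k^{\sigma\tau}$ be the quantities $w_k$ for the four sets of data, and put
$$\chi=\frac{Z_{12}Z_{21}}{Z_{11}Z_{22}}.$$
Lemmas 6 and 7 give
$$\sum_{v-u=s}w_k^{\sigma\tau}(u,v)\le C2^{-3|s|/4},\tag{7}$$
$$\frac1n\sum_{k=n}^{2n}\ \sum_{\substack{v-u=s\\2^{\max(u,v)}\le Kn}}w_k^{\sigma\tau}(u,v)\le C_K2^{-7|s|/4}.\tag{8}$$

Since $k-\alpha_\sigma\le3n$, only terms with $2^u\le3n$ are nonzero. By (6) and (7), there is a constant $s_0$ such that the set
$$\mathcal Q=\{(u,v):|u-v|\le s_0,\ 2^u\le3n\}$$
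satisfies $\sum_{\mathcal Q}w_k^{\sigma\tau}\ge c$ for every $k\in[n,2n]$. Hence also $\sum_{\mathcal Q}\sqrt{w_k^{\sigma\tau}}\ge\sqrt c$.

For $(u,v),(u',v')\in\mathcal Q$ we have
$$\max(u,v')+\max(u',v)-\max(u,v)-\max(u',v')\le|u-u'|+2s_0.$$
Exchanging the two factors $\Psi_k$ therefore gives
$$w_k^{11}(u,v)\,w_k^{22}(u',v')\le C\chi\,2^{3|u-u'|}\,w_k^{12}(u,v')\,w_k^{21}(u',v).$$

Take square roots, use $\sqrt{xy}\le x+y$, and sum over $\mathcal Q\times\mathcal Q$. Each pair $(u,v')$ occurs boundedly often, and $|u-u'|\le|u-v'|+s_0$. The same holds for $(u',v)$. With $K=3\cdot2^{s_0}$, we obtain
$$c\le C\sqrt\chi\sum_{2^{\max(u,v)}\le Kn}2^{3|u-v|/2}\bigl(w_k^{12}(u,v)+w_k^{21}(u,v)\bigr).$$
Now average over $k\in[n,2n]$ and apply (8):
$$c\le C\sqrt\chi\sum_{s\in\mathbb Z}2^{3|s|/2-7|s|/4}.$$
The series converges, so $\chi$ is bounded below. ∎

## 7. Proof of Theorem A

Let $\mathcal H_\xi$ consist of $0$ and the positive harmonic functions whose process converges almost surely to $\xi$. By irreducibility, this condition does not depend on the starting point. By reflection, it suffices to treat $\xi\in\partial^+$.

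For a nonnegative harmonic $h$, let $\mathbb Q_x^h$ be the measure on infinite paths from $x$ that gives mass $p(\gamma)h(x\gamma)$ to those beginning with $\gamma$. Here $x\gamma$ is the group element reached. This measure is $h(x)$ times the law of the $h$-process, and it is additive in $h$. In particular,
$$0\le h'\le h,\quad h'\text{ harmonic},\quad h\in\mathcal H_\xi\quad\Longrightarrow\quad h'\in\mathcal H_\xi.\tag{9}$$

### Existence

Let $G_N(x,y)$ be the weight of the paths leading from $x$ to $y$ with range in $(-\infty,N]$. Along any sequence $N\to\infty$, take points $y_N=(\eta_N,N)\to\xi$ with $\eta_N$ trivial on $(N,\infty)$.

At each fixed point, the function $G_N(\cdot,y_N)/G_N(e,y_N)$ is harmonic for large $N$. By irreducibility these functions are pointwise bounded as $N\to\infty$. Since $\mu$ has finite support, every subsequential limit $h$ is positive and harmonic. We show that $h\in\mathcal H_\xi$.

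The paths counted by $G_N(e,y_N)$ are bridges with $i=0$ and a common $\Delta$. Along the subsequence, the probability that such a bridge begins with $\gamma$ tends to $p(\gamma)h(e\gamma)$. Thus any union of cylinder events has $\mathbb Q^h_e$-measure at most the lower limit of its bridge probabilities.

First, the leftmost site of the whole bridge is tight. Indeed, prepending $tt^{-1}$ is an injection of $\Omega$ into itself with a constant loss of weight. It puts the leftmost site in the range of the middle at $k=1$, so Lemma 8 applies. Hence the range of the $h$-process is almost surely bounded below. The process leaves every finite subset of $\Gamma$, so its position is unbounded above.

Next fix $k\ge1$. Consider the event that, at or after the first visit above $m$, the position is at most $k$ or the lamps differ from $\xi$ somewhere on $(-\infty,k]$. For large $N$, a bridge in this event has $b>m$. By Lemma 8, the $\mathbb Q^h_e$-measure of the event tends to $0$ as $m\to\infty$. As $k$ is arbitrary, the $h$-process converges to $\xi$.

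### Uniqueness and minimality

Let $h,h'\in\mathcal H_\xi$ be nonzero. For a pair $(\alpha,z)\in\mathbb Z\times\Gamma$ with $\alpha\le\pi(z)\le\alpha+R$, put
$$h_\alpha(z)=\mathbb Q_z^h\bigl(\text{range}\subset[\alpha,\infty)\bigr).$$
This vanishes unless the lamps of $z$ agree with $\xi$ to the left of $\alpha$.

Take two pairs $(\alpha_1,z_1)$ and $(\alpha_2,z_2)$ with this agreement. Choose $n\ge n_0$ so that $-n\le\alpha_\sigma\le\pi(z_\sigma)<n$ and the lamps of both $z_\sigma$ are trivial on $[n,\infty)$.

For large $N$, let $Y_N$ be the set of $y$ with $N-R\le\pi(y)\le N$ whose lamps agree with $\xi$ on $(-\infty,2n]$ and are trivial on $(N,\infty)$. Let $Z_\sigma(y)$ be the weight of the paths from $z_\sigma$ to $y$ with range in $[\alpha_\sigma,N]$.

Stop the $h$-process just before its first step touching $N+1$. Since it converges to $\xi$, dominated convergence gives
$$h_{\alpha_\sigma}(z_\sigma)=\lim_{N\to\infty}\sum_{y\in Y_N}Z_\sigma(y)\,\mathbb Q_y^h(\text{the first step touches }N+1).$$
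The same formula holds for $h'$. Theorem 9 gives $Z_1(y)Z_2(y')\le CZ_1(y')Z_2(y)$ for all $y,y'\in Y_N$. Consequently,
$$h_{\alpha_1}(z_1)\,h'_{\alpha_2}(z_2)\le C\,h'_{\alpha_1}(z_1)\,h_{\alpha_2}(z_2).\tag{10}$$

Now split the $h$-process after the first step that touches the leftmost site of its whole range. This gives
$$h(x)=\sum_\gamma p(\gamma)\,h_{\alpha(\gamma)}(x\gamma).\tag{11}$$
The sum is over nonempty paths from $x$ whose leftmost site $\alpha(\gamma)$ is touched only by the last step. The same formula holds for $h'$.

By (11), we can fix $(\alpha_2,z_2)$ with $h'_{\alpha_2}(z_2)>0$. Then (10) and (11) give $h\le\lambda h'$ for some finite $\lambda$.

Let $\lambda$ be the least such number. By (9), $\lambda h'-h\in\mathcal H_\xi$. If it were nonzero, it would dominate a positive multiple of $h'$, by what we have just proved. This contradicts the choice of $\lambda$. So $\mathcal H_\xi$ is a single ray. Its normalised element $h_\xi$ is minimal, by (9).

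### Continuity

Uniqueness shows that, for every sequence $y_N\to\xi$ as in the existence proof,
$$h_\xi(x)=\lim_{N\to\infty}\frac{G_N(x,y_N)}{G_N(e,y_N)}.\tag{12}$$
Let $\xi_m\to\xi$ and fix $x$. Choose increasing $N_m$ such that the ratio at the point $(\xi_m|_{(-\infty,N_m]},N_m)$ is within $1/m$ of $h_{\xi_m}(x)$. These points converge to $\xi$. Hence (12) gives $h_{\xi_m}(x)\to h_\xi(x)$.

### There are no other minimal functions

We use a classical argument of Choquet–Deny type. See [G] for a version for bounded functions.

**Lemma 10.** *Let $g$ be a symmetry of finite order of an irreducible Markov chain. Let $h$ be minimal, with $h$-process $(X_n)$. Suppose that, from every starting point, $\limsup h(gX_n)/h(X_n)\ge c>0$ almost surely. Then $h\circ g=h$.*

*Proof.* The ratio is a nonnegative martingale. Its limit is at least $c$, so Fatou's lemma gives $h\circ g\ge ch$. Since $h\circ g$ is a multiple of a minimal function, it is proportional to $h$. The factor is $1$ because $g$ has finite order. ∎

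Let $h$ be minimal. The events $\pi(X_n)\to\pm\infty$ have probability $0$ or $1$. If one of them occurs, finite range implies that $X_n$ converges to a point of $\partial^\pm$. The limit is shift-invariant, hence almost surely equal to some fixed $\xi$. Thus $h=h_\xi$.

Otherwise the position returns infinitely often to some finite set. The $h$-process makes each of the moves $t^{\pm1}$ with probability bounded below, so it visits every site infinitely often.

Let $g$ be a lamp supported at $j$. Whenever $\pi(X_n)=j$, we have $gX_n\in X_nF_0$, and hence $h(gX_n)\ge c\,h(X_n)$. By Lemma 10, $h$ depends only on the position. The position process is then a recurrent Doob transform of the projected walk on $\mathbb Z$. So that walk is recurrent, $\mu$ is centred, and $h=1$.

Conversely, suppose $\mu$ is centred. The position of the original walk is recurrent, so the representing measure of $1$ gives no mass to the functions $h_\xi$. The only remaining candidate is $1$ itself, which is therefore minimal. ∎

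## 8. Proof of Theorem B

The walk projects to a Markov chain on $\mathbb T_q$ that is invariant under $\Gamma=\mathbb Z_q\wr\mathbb Z$. Let $o$ be the root. Lift the one-step distribution from $o$ to a measure $\mu$ on $\Gamma$, by extending each configuration trivially to the right of its position. After passing to a power of the lazy walk, as in Section 2, we may assume that $\operatorname{supp}\mu$ contains $t^{\pm1}$ and $F_0$. The map $x\mapsto xo$ sends the $\mu$-walk to the walk on the tree.

For this $\mu$, a path has range in $(-\infty,N]$ exactly when all its positions are at most $N$. Let $\xi\in\partial^+=\partial^*\mathbb T_q$, and take $y_N$ as in (12). If the lamps of $x$ are trivial beyond $N$, then $G_N(x,y_N)$ is the Green function from $xo$ to $y_No$ of the tree walk killed above level $N$. By (12), $h_\xi$ descends to $\mathbb T_q$. It therefore lifts to a harmonic function on $\mathsf{DL}(q,r)$. The same construction applies to $\mathbb T_r$.

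Now let $h$ be minimal on $\mathsf{DL}(q,r)$, and suppose the position of its process tends to $+\infty$. The first tree coordinate converges to a fixed $\xi\in\partial^*\mathbb T_q$. Each $\mathbb Z_r$-lamp in $\Lambda$ eventually fixes $X_n$. By Lemma 10, $h$ depends only on the first tree coordinate. Its lift to $\Gamma$ belongs to $\mathcal H_\xi$, so $h=h_\xi$. The case of limit $-\infty$ is symmetric.

If the position tends to neither limit, it visits every site infinitely often. At visits to $j$, a lamp at $j$ moves the current vertex a bounded distance. As in Section 7, it follows that $h=1$ and the drift is zero.

Finally, each listed function is minimal. The limiting behaviour of its process excludes all the other candidates from its representing measure. ∎
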